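# Profile Wilks and Fisher expansions without chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the finite sample Wilks and Fisher expansions of Andresen and Spokoiny for the profile quasi maximum likelihood estimator. Earlier proofs control the gradient of the log-likelihood by chaining on a product of two balls. Here the whole stochastic remainder is dominated by a single random integral, whose expectation can be read off from the assumptions. No nets or entropy bounds are needed. Both expansions then follow from the two score equations. The conditions and the error term are those of the original theorem, while the Wilks bound and the exceptional probability become smaller.

*AMS Subject Classification:* Primary 62F10. Secondary 62F25, 60G17.

*Keywords:* profile likelihood, spread, Morrey inequality, Jensen inequality.

## 1 Introduction

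A standard way to handle a nuisance parameter is to maximize it out of the likelihood. In regular models the resulting profile behaves like an ordinary likelihood. Its maximizer is nearly linear in the efficient score (the Fisher expansion), and the likelihood ratio statistic is nearly a quadratic form in that score (the Wilks expansion). The asymptotic theory can be found in Murphy and van der Vaart (2000). Andresen and Spokoiny (2013), cited below as AS, proved both statements for a fixed sample and a possibly misspecified model, with errors explicit in the dimension. This note gives an elementary proof of their main result, Theorem 2.1.

Let $\mathcal L(\upsilon)$ be a quasi log-likelihood on $\Upsilon\subseteq\mathbb R^{p^*}$. Write $\upsilon=(\theta,\eta)$, with target $\theta\in\mathbb R^p$ and nuisance $\eta$. Fix a central point $\upsilon^*=(\theta^*,\eta^*)\in\Upsilon$, usually the maximizer of $\mathbb E\mathcal L$. The full maximizer, the constrained maximizer and the profile excess are

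$$
\tilde\upsilon=(\tilde\theta,\tilde\eta)=\operatorname*{argmax}_{\upsilon\in\Upsilon}\mathcal L(\upsilon),\qquad
\tilde\upsilon_{\theta^*}=\operatorname*{argmax}_{\upsilon\in\Upsilon:\ \theta=\theta^*}\mathcal L(\upsilon),\qquad
\breve L(\tilde\theta,\theta^*)=\mathcal L(\tilde\upsilon)-\mathcal L(\tilde\upsilon_{\theta^*}).
$$

The maximizers are random, so $\nabla\mathcal L$ has to be linearized uniformly near $\upsilon^*$. This is the hard part of the theorem. AS write the norm of the stochastic remainder as the supremum of a scalar process in $2p^*$ variables, check its increments, and invoke the chaining and entropy bounds from the supplement to Spokoiny (2012). Their Wilks bound then takes three more lemmas, a second localization, and deviation bounds for two quadratic forms.

The later treatments known to us either keep the chaining step or assume it away. The revised version of AS, summarized in Andresen (2014), states a variant for the projected gradient, again with an entropy term for a product of balls; we do not treat that variant. Spokoiny (2017, Appendix B) bounds the gradient process by chaining. Spokoiny (2022, 2024) assumes that $\mathcal L-\mathbb E\mathcal L$ is linear, so that the stochastic remainder vanishes. The deterministic inequalities of Kuchibhotla (2018) take uniform control of the random Hessian as a hypothesis.

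Our proof uses one elementary inequality in place of chaining. Write $\operatorname{avg}_S$ for the Lebesgue average over a set $S$ of volume $|S|$. If $S'\subseteq S$ have positive finite volume, Jensen's inequality gives

$$
\operatorname{avg}_{S'}f\ \le\ \log\operatorname{avg}_{S'}e^{f}\ \le\ \log\operatorname{avg}_{S}e^{f}+\log\frac{|S|}{|S'|}. \tag{1.1}
$$

Two applications of (1.1) bound the oscillation of a smooth map with Jacobian $J$ in terms of the single number $\operatorname{avg}_{w,a,b}\exp\{a^\top J(w)b\}$. For a random map, Markov's inequality controls this number. The rest is a short computation in coordinates where the information matrix is the identity.

The ingredients have known sources.

- Linearizing the gradient and comparing $\mathcal L$ with a quadratic is the strategy of AS. The block change of variables is classical and also occurs in their proof.
- Averaging a derivative along segments is the usual proof of Morrey's inequality (Evans, 2010, Section 5.6.2). Integral inequalities of this kind were applied to random processes by Garsia, Rodemich and Rumsey (1970), Talagrand (1990) and Bednorz (2006). The Orlicz–Sobolev inequality of Bednorz is the closest relative of Lemma C.2 that we know. For the use of Sobolev embeddings in likelihood theory, see Yoshida (2021).
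- Recovering an operator norm by averaging over two small balls is a PAC-Bayesian device; see Catoni and Giulini (2017) and especially Zhivotovskiy (2021, Section 2.1).

Our contribution is to combine these ideas into a direct proof that loses nothing in the dimension or in the constants of AS.

Section 2 gives the conditions and the theorem. Appendix A, which the proof does not use, supplies an explicit quantile for the efficient score. Appendices B and C contain the entire proof.

## 2 Main results

### 2.1 Conditions

Throughout, $\|\cdot\|$ is the Euclidean norm or the operator norm. Fix a radius $r_0>0$ and a symmetric positive definite matrix $\mathcal D^2$, and set

$$
\mathcal D^2=\begin{pmatrix}D^2&A\\A^\top&H^2\end{pmatrix},\qquad
\Upsilon_\circ(r)=\{\upsilon\in\Upsilon:\|\mathcal D(\upsilon-\upsilon^*)\|\le r\},\qquad
\zeta=\mathcal L-\mathbb E\mathcal L .
$$

We keep the conventions under which AS work. The process $\mathcal L$ is continuously differentiable, and $\mathbb E\mathcal L$ is twice continuously differentiable. The set $\Upsilon_\circ(r_0)$ is convex with nonempty interior; AS use this tacitly when they apply the mean value theorem. The maximizers satisfy the score equations

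$$
\nabla\mathcal L(\tilde\upsilon)=0,\qquad \nabla_\eta\mathcal L(\tilde\upsilon_{\theta^*})=0. \tag{2.1}
$$

Two of the conditions of AS suffice.

**$(\mathcal L_0)$** For $r\le r_0$ and $\upsilon\in\Upsilon_\circ(r)$,

$$
\bigl\|\mathcal D^{-1}\nabla^2\mathbb E\mathcal L(\upsilon)\mathcal D^{-1}+I_{p^*}\bigr\|\le\delta(r).
$$

**$(\mathcal E\mathcal D_1)$** There are $\omega,\nu_0,g>0$ such that, for $r<r_0$, distinct $\upsilon,\upsilon'\in\Upsilon_\circ(r)$, $\|\gamma\|=1$ and $|\mu|\le g$,

$$
\log\mathbb E\exp\left\{\frac{\mu\,\gamma^\top\mathcal D^{-1}\{\nabla\zeta(\upsilon)-\nabla\zeta(\upsilon')\}}{\omega\,\|\mathcal D(\upsilon-\upsilon')\|}\right\}\le\frac{\nu_0^2\mu^2}{2}.
$$

**Remark 2.1.** AS print $-I_{p^*}$ in $(\mathcal L_0)$. The sign above is the one that agrees with their choice $\mathcal D^2=-\nabla^2\mathbb E\mathcal L(\upsilon^*)$. They also assume a moment condition $(\mathcal E\mathcal D)$ on $\nabla\zeta(\upsilon^*)$ and an identifiability condition $(\mathcal I)$, which includes $\|H^{-1}A^\top D^{-1}\|\le\rho<1$. These appear here only in Appendix A.

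### 2.2 Wilks and Fisher expansions

The efficient information matrix and the normalized efficient score are

$$
\breve D^2=D^2-AH^{-2}A^\top,\qquad
\breve\xi=\breve D^{-1}\bigl\{\nabla_\theta\mathcal L(\upsilon^*)-AH^{-2}\nabla_\eta\mathcal L(\upsilon^*)\bigr\}.
$$

The matrix $\breve D^2$ is positive definite, being a Schur complement of $\mathcal D^2$. For $x>0$, the *spread* of AS is

$$
\diamondsuit(r,x)=\bigl\{\delta(r)+6\nu_0\,\omega\,\mathfrak z_0(x,p^*)\bigr\}\,r,\qquad
\mathfrak z_0(x,p^*)=\min_{0<\lambda\le g_0}\Bigl\{\frac\lambda2+\frac{x+4p^*}{\lambda}\Bigr\}, \tag{2.2}
$$

where $g_0=\nu_0g$. The minimum equals $\sqrt{2(x+4p^*)}$ if this number is at most $g_0$, and $g_0/2+(x+4p^*)/g_0$ otherwise. This is the two-case formula in the last appendix of AS.

**Theorem 2.1.** *Let $(\mathcal L_0)$ and $(\mathcal E\mathcal D_1)$ hold, and suppose that $\mathbb P\{\tilde\upsilon,\tilde\upsilon_{\theta^*}\in\Upsilon_\circ(r_0)\}\ge1-e^{-x}$. Put $\diamondsuit=\diamondsuit(r_0,x)$. With probability at least $1-2e^{-x}$,*

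$$
\bigl\|\breve D(\tilde\theta-\theta^*)-\breve\xi\bigr\|\le\diamondsuit, \tag{2.3}
$$

$$
\bigl|2\breve L(\tilde\theta,\theta^*)-\|\breve\xi\|^2\bigr|\le2\diamondsuit\|\breve\xi\|+5\diamondsuit^2. \tag{2.4}
$$

AS state the Wilks bound in terms of an upper quantile of $\|\breve\xi\|$, which they denote by $\mathfrak z(x,\breve{\mathbb B})$. It is a number $\mathfrak z$ with

$$
\mathbb P\bigl(\|\breve\xi\|>\mathfrak z\bigr)\le2e^{-x}. \tag{2.5}
$$

**Corollary 2.2** (Theorem 2.1 of AS). *In the setting of Theorem 2.1, let $\mathfrak z\ge 0$ satisfy (2.5) and let $0\le\rho<1$. With probability at least $1-4e^{-x}$, the bound (2.3) holds and*

$$
\bigl|2\breve L(\tilde\theta,\theta^*)-\|\breve\xi\|^2\bigr|\le2r_p\diamondsuit,\qquad
r_p=\Bigl(3+\frac{1+\rho}{1-\rho}\Bigr)\diamondsuit+\frac{1+\rho}{1-\rho}\,\mathfrak z .
$$

This follows at once from (2.4) and (2.5), because $2r_p\diamondsuit\ge2\diamondsuit\mathfrak z+8\diamondsuit^2$. AS claim probability $1-6e^{-x}$. Unlike their bound, (2.4) does not deteriorate as $\rho\to1$.

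**Remark 2.2.** The main text of AS suggests the approximate value $\sqrt{x+4p^*}$ for $\mathfrak z_0$ when $x$ is moderate. The results hold with this smaller value too, provided $g_0\ge\sqrt{2x+9p^*}$. Indeed, for $\lambda=\sqrt{2x+9p^*}$ the bracket in (B.1) below equals $\sqrt{32x+144p^*}\le6\sqrt{x+4p^*}$.

## A Deviation bounds for quadratic forms

Any valid bound of the form (2.5) can be used in Corollary 2.2. For completeness we derive one from (1.1). Suppose that $\nabla\mathbb E\mathcal L(\upsilon^*)=0$. Conditions $(\mathcal E\mathcal D)$ and $(\mathcal I)$ provide a matrix $\mathcal V$ and a constant $\mathfrak a$ with $\mathcal V^2\le\mathfrak a^2\mathcal D^2$ and

$$
\log\mathbb E\exp\{\gamma^\top\nabla\zeta(\upsilon^*)\}\le\nu_0^2\|\mathcal V\gamma\|^2/2\qquad\text{whenever }\|\mathcal V\gamma\|\le g .
$$

For $a\in\mathbb R^p$ put $\gamma=(\breve D^{-1}a,\,-H^{-2}A^\top\breve D^{-1}a)$. Then $a^\top\breve\xi=\gamma^\top\nabla\zeta(\upsilon^*)$ and $\|\mathcal D\gamma\|=\|a\|$. Hence, for $0<\mu\le g$, the variable $W=\operatorname{avg}_{\|a\|\le1}\exp(\mu\,a^\top\breve\xi/\mathfrak a)$ has mean at most $e^{\nu_0^2\mu^2/2}$.

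Inequality (1.1), applied to the ball of radius $1/2$ about $\breve\xi/(2\|\breve\xi\|)$, gives $\mu\|\breve\xi\|/(2\mathfrak a)\le\log W+p\log2$. By Markov's inequality, (2.5) holds with

$$
\mathfrak z=\mathfrak a\min_{0<\mu\le g}\bigl\{\nu_0^2\mu+2(x+p)/\mu\bigr\}.
$$

This equals $2\mathfrak a\nu_0\sqrt{2(x+p)}$ if $g_0^2\ge2(x+p)$. Finer quantiles, in terms of the covariance of $\breve\xi$, are given in Spokoiny (2017, Appendix A).

**Remark A.1.** We take (2.5) as the definition of $\mathfrak z$, as in Section 2.2 of AS, because the closed formula printed in their appendix does not always satisfy it. For standard normal $\breve\xi$, large $p$, and $x+1$ just above $\sqrt{2p}/18$, that formula gives $\mathfrak z^2\approx p+\sqrt{2p}/3$. The variable $\|\breve\xi\|^2$ exceeds this level with probability about $0.37$.

## B Proof of Theorem 2.1

We normalize the coordinates, bound the error of the linear approximation to the gradient, and then use the score equations.

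### B.1 A change of coordinates

Put

$$
w=(w_1,w_2)=T(\upsilon-\upsilon^*),\qquad
T=\begin{pmatrix}\breve D&0\\H^{-1}A^\top&H\end{pmatrix}.
$$

From now on $\mathcal L$ and $\zeta$ are regarded as functions of $w$. Since $T^\top T=\mathcal D^2$, the matrix $T\mathcal D^{-1}$ is orthogonal. So both conditions hold in the new coordinates with $\mathcal D=I_{p^*}$, and $\Upsilon_\circ(r_0)$ becomes a convex set $K$ with $0\in K\subseteq\{\|w\|\le r_0\}$. Moreover,

$$
w_1=\breve D(\theta-\theta^*),\qquad
\nabla_{w_1}=\breve D^{-1}(\nabla_\theta-AH^{-2}\nabla_\eta),\qquad
\nabla_{w_2}=H^{-1}\nabla_\eta .
$$

In particular, the score $\xi=\nabla\mathcal L(0)$ has the form $(\breve\xi,\xi_2)$.

### B.2 Local approximation in the full space

Define $h(w)=\mathcal L(w)+\frac12\|w-\xi\|^2$. Then

$$
\nabla h(w)=\nabla\mathcal L(w)-\nabla\mathcal L(0)+w
=\int_0^1\bigl\{\nabla^2\mathbb E\mathcal L(tw)+I_{p^*}\bigr\}w\,dt+\nabla\zeta(w)-\nabla\zeta(0).
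$$

By $(\mathcal L_0)$, the integral has norm at most $\delta(r_0)r_0$ on $K$.

Fix $0<\lambda\le g_0$. By $(\mathcal E\mathcal D_1)$ with $\mu=\lambda\|a\|/\nu_0$, the process $\mathcal Y=\lambda(\nu_0\omega)^{-1}\nabla\zeta$ satisfies condition (C.1) below with $\kappa=\lambda^2/2$. Theorem C.1 gives, with probability at least $1-e^{-x}$,

$$
\sup_{w\in K}\|\nabla\zeta(w)-\nabla\zeta(0)\|\le\nu_0\,\omega\,r_0\Bigl[2\lambda+\frac{4x+18p^*}{\lambda}\Bigr]. \tag{B.1}
$$

For the minimizing $\lambda$ in (2.2), the bracket is at most $4.5\,\mathfrak z_0(x,p^*)$. Therefore, with probability at least $1-2e^{-x}$, both maximizers lie in $K$ and

$$
\sup_{w\in K}\|\nabla h(w)\|\le\diamondsuit. \tag{B.2}
$$

### B.3 The two expansions

We work on this event. Let $\tilde w$ and $\hat w=(0,\hat w_2)$ be the images of $\tilde\upsilon$ and $\tilde\upsilon_{\theta^*}$. The score equations (2.1) say that

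$$
s:=\tilde w-\xi=\nabla h(\tilde w),\qquad q:=\hat w_2-\xi_2=\nabla_{w_2}h(\hat w).
$$

Hence $\|s\|\le\diamondsuit$ and $\|q\|\le\diamondsuit$. The first block of $s$ is $\breve D(\tilde\theta-\theta^*)-\breve\xi$, which proves (2.3).

Next, $\hat w-\xi=(-\breve\xi,q)$, so the definition of $h$ gives

$$
2\breve L(\tilde\theta,\theta^*)-\|\breve\xi\|^2=\|q\|^2-\|s\|^2+2\{h(\tilde w)-h(\hat w)\}.
$$

Here $\bigl|\|q\|^2-\|s\|^2\bigr|\le\diamondsuit^2$. By (B.2) and the convexity of $K$,

$$
|h(\tilde w)-h(\hat w)|\le\diamondsuit\,\|\tilde w-\hat w\|=\diamondsuit\,\|s+(\breve\xi,-q)\|\le\diamondsuit\bigl(\|\breve\xi\|+2\diamondsuit\bigr).
$$

This proves (2.4). $\square$

## C A bound for the norm of a random process

Let $B$ be the closed unit ball of $\mathbb R^d$. Let $K$ be a convex set with nonempty interior and $0\in K\subseteq rB$.

**Theorem C.1.** *Let $\mathcal Y$ be an $\mathbb R^d$-valued process on $K$ with continuous paths. Suppose that, for all $a\in B$ and all distinct interior points $w,w'$ of $K$,*

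$$
\mathbb E\exp\left\{\frac{a^\top\{\mathcal Y(w)-\mathcal Y(w')\}}{\|w-w'\|}\right\}\le e^{\kappa}. \tag{C.1}
$$

*Then, for each $x>0$, with probability at least $1-e^{-x}$,*

$$
\sup_{w\in K}\|\mathcal Y(w)-\mathcal Y(0)\|\le r\,(4\kappa+4x+18d). \tag{C.2}
$$

The theorem follows from a deterministic inequality.

**Lemma C.2.** *Let $Y:K\to\mathbb R^d$ be continuously differentiable with Jacobian $J$, and put*

$$
Z=\operatorname{avg}_{(w,a,b)\in K\times B\times B}\ \exp\{a^\top J(w)b\}.
$$

*Then $\|Y(v)-Y(0)\|\le r\,(4\log Z+18d)$ for every $v\in K$.*

*Proof.* We may assume $Z<\infty$. Fix $w$ and choose unit vectors $a_0,b_0$ with $a_0^\top J(w)b_0=\|J(w)\|$. The balls of radius $\frac14$ about $\frac34a_0$ and $\frac34b_0$ lie in $B$, and their product fills the fraction $16^{-d}$ of $B\times B$. By bilinearity, the average of $a^\top J(w)b$ over this product is $\frac9{16}\|J(w)\|\ge\frac12\|J(w)\|$. Apply (1.1), exponentiate, and average over $w$ to obtain

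$$
\operatorname{avg}_K e^{\|J\|/2}\le16^dZ. \tag{C.3}
$$

Now fix $v\in K$. For $u\in K$, join $0$ to $v$ through the point $m=(u+v)/2\in K$. This point is within distance $r$ of both endpoints. So for each $c\in\{0,v\}$,

$$
\|Y(m)-Y(c)\|\le r\int_0^1\bigl\|J\bigl((1-t)c+tm\bigr)\bigr\|\,dt .
$$

As $u$ runs through $K$, the point $(1-t)c+tm$ runs through a copy of $K$ scaled by $t/2$. By convexity this copy lies in $K$, and it fills the fraction $(t/2)^d$ of $K$. Thus (1.1), with $f=\|J\|/2$, and (C.3) give

$$
\operatorname{avg}_{u\in K}\|Y(m)-Y(c)\|
\le2r\int_0^1\Bigl\{\log(16^dZ)+d\log\frac2t\Bigr\}dt
=2r\bigl\{\log Z+(1+\log32)\,d\bigr\}.
$$

Add the bounds for $c=0$ and $c=v$. The triangle inequality and $4(1+\log32)<18$ finish the proof. $\square$

*Proof of Theorem C.1.* First let the paths be continuously differentiable, and define $J$ and $Z$ as in the lemma. For interior $w$ and $a,b\in B$ with $b\ne0$,

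$$
a^\top J(w)b=\lim_{t\downarrow0}\frac{(\|b\|a)^\top\{\mathcal Y(w+tb)-\mathcal Y(w)\}}{\|tb\|}.
$$

Fatou's lemma and (C.1) give $\mathbb E\exp\{a^\top J(w)b\}\le e^\kappa$. The boundary of $K$ has volume zero, so $\mathbb EZ\le e^\kappa$. By Markov's inequality, $\log Z\le\kappa+x$ with probability at least $1-e^{-x}$, and the lemma yields (C.2).

If the paths are only continuous, take a smooth probability density $\varphi$ with compact support in the interior of $K$, and put

$$
\mathcal Y_n(w)=\int\mathcal Y\bigl((1-\tfrac1n)w+\tfrac1nu\bigr)\,\varphi(u)\,du,\qquad n\ge2 .
$$

These processes are rescaled convolutions, so their paths are smooth. They satisfy (C.1), by Jensen's inequality and (C.1) for $\mathcal Y$ with the vector $(1-\frac1n)a$. They also converge to $\mathcal Y$ at every point of $K$. Hence, whenever (C.2) fails for $\mathcal Y$, it fails for $\mathcal Y_n$ for all large $n$. By Fatou's lemma this event has probability at most $e^{-x}$. $\square$
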